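# Minimal cutsets and symmetric differences

Claude

*Autonomous unpublished manuscript*

**Abstract.** Babson and Benjamini asked whether two properties of a Cayley graph depend only on the group: having at most exponentially many minimal cutsets of size $n$ around a vertex, and having a finite parameter $C_G$. We give short new proofs of Timár's affirmative answers, and they cover arbitrary quasi-isometries. Both rest on the fact that taking edge boundaries commutes with symmetric difference. The first uses only that the two graphs have cuts of comparable sizes. For non-transitive graphs the exponential bound has to be required at all vertices simultaneously: we show that the version with a single fixed vertex, stated by Timár for graphs of bounded degree, is false.

## 1. Introduction

Babson and Benjamini [BB] studied the minimal cutsets of an infinite graph $G$ from two points of view. The first is their shape. Call a set of edges *$t$-close* if, however it is split into two nonempty parts, the parts are at distance at most $t$. Then $C_G$ is the least $t\in[0,\infty]$ such that every minimal cutset between two points of $G_+$ is $t$-close, where $G_+$ consists of the vertices and the ends of $G$.

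The second is their number. Let $q_n(G,v)$ be the number of minimal cutsets of size $n$ that separate the vertex $v$ from infinity. Following [EST], put
$$\kappa(G)=\sup_{v,\,n}\,q_n(G,v)^{1/n}.$$
In a Cayley graph $q_n(G,v)$ does not depend on $v$, so $\kappa(G)<\infty$ is the same as an exponential bound at the identity.

In percolation, finiteness of $\kappa(G)$ gives $p_c<1$ by the Peierls argument, and finiteness of $C_G$ is used in [BB] to prove $p_u<1$ for one-ended Cayley graphs. That paper asks three questions.

*Question 1.* Can a change of generators affect whether $\kappa(G)$ is finite?

*Question 2.* Can it affect whether $C_G$ is finite?

*Question 3.* Can a one-ended Cayley graph have $C_G=\infty$?

Timár [T1] showed that the lamplighter group settles Question 3, and stated invariance theorems under bi-Lipschitz bijections for the other two. His method is to move the set enclosed by a cutset to the other graph and thicken it until it is connected. For Question 1 he then counts the preimages of this operation with a bound on lattice animals. Thickening can create holes, however, and then the new boundary is not a minimal cutset.

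This difficulty is real. Theorem 2.2 of [T1] asserts that an exponential bound at *one fixed vertex* is a bi-Lipschitz invariant of bounded degree graphs, and Section 6 gives a counterexample. We therefore prove the theorem with the bound uniform in the vertex. For transitive graphs, and in particular for Question 1, this is exactly Timár's statement.

The uniform statement also follows from the work of Easo, Severo and Tassion [EST]. Using Harris's inequality and a chaining argument, they prove that $\kappa(G)<\infty$ exactly when, for some $p<1$, all vertices percolate with probability bounded away from zero. One must then compare percolation on the two graphs. Martineau and Panagiotis [MP, Section 2] treat Question 2 again, for finite minimal cutsets, by a geometric argument.

Our proofs do not thicken the enclosed set. We keep it as it is and split its boundary in the other graph into minimal cutsets. In Section 2 this gives the invariance of the exponential bound by a direct count, without probability or lattice animals. In Section 3 it gives the invariance of finiteness of $C_G$. Section 4 reduces general quasi-isometries to bijective ones, and Section 5 adds a direct verification of Timár's lamplighter example.

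The facts about cuts that we use are textbook material [Di]. Arguing modulo 2 about cutsets is an idea of [BB], [T1, Section 5] and [T2]. Counting objects by recording the steps of an algorithm is a standard device, as in [KW].

All graphs are infinite, connected and locally finite. As in [T1], cutsets consist of edges. The distance between two sets of edges is the least distance between their endpoints. Two graphs $G,G'$ on the same vertex set $V$ are *$m$-equivalent*, for a positive integer $m$, if each of the two metrics is at most $m$ times the other. A bi-Lipschitz bijection puts us in this situation, and so does a change of generators.

For $X\subseteq V$, let $\delta X$ and $\delta'X$ be the sets of edges of $G$ and of $G'$ that have exactly one endpoint in $X$. In either graph,
$$\delta(X\triangle Y)=\delta X\,\triangle\,\delta Y. \tag{1}$$
If $X$ is finite and nonempty, then $\delta X$ is nonempty and separates each vertex of $X$ from infinity. Hence a minimal cutset separating $v$ from infinity equals $\delta C$, where $C$ is the finite component of $v$ after the cutset is deleted.

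## 2. Transferring the exponential bound

The metric enters only through the following comparison.

**Lemma 2.1.** *Let $G$ and $G'$ be $m$-equivalent, with degrees at most $d$, and let $L=d^{m+2}$. Then*
$$|\delta X|\le L|\delta'X|\quad\text{and}\quad|\delta'X|\le L|\delta X|\qquad\text{for all finite }X\subseteq V. \tag{2}$$

*Proof.* The endpoints of an edge of $\delta X$ are joined by a $G'$-path of length at most $m$, which contains an edge of $\delta'X$. A given edge of $G'$ arises in this way at most $d^{m+2}$ times, because a ball of radius $m$ in $G'$ has at most $d^{m+1}$ vertices, each incident to at most $d$ edges of $G$. The other inequality is symmetric. ∎

**Theorem 2.2.** *Let $G$ and $G'$ be graphs on $V$ that satisfy (2) for some positive integer $L$. Then*
$$\kappa(G)\le\big(2\cdot4^L\,\kappa(G')\big)^L.$$
*In particular, of two $m$-equivalent graphs of bounded degree, either both or neither have finite $\kappa$.*

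*Proof.* Fix an enumeration of $V$, a vertex $o$ and a size $n$. Let $\delta A$ be a minimal cutset of size $n$ separating $o$ from infinity in $G$, where $A$ is finite and contains $o$. We build $A$ as a symmetric difference of finite sets $C_1,C_2,\dots$, correcting one error at a time.

Suppose that $C_1,\dots,C_j$ have been chosen, where $j\ge0$. Let $W_i$ be the set of endpoints of the edges in $\delta C_i$, and put
$$B=C_1\triangle\cdots\triangle C_j,\qquad W=\{o\}\cup W_1\cup\dots\cup W_j.$$
If $B=A$, stop. *Otherwise $A$ and $B$ differ at some vertex of $W$.* Indeed, by (1) every edge of $\delta B$ has both endpoints in $W$. So $A\cap W=B\cap W$ would imply $o\in B$ and $\delta B\subseteq\delta A$. Minimality would then give $\delta B=\delta A$, and hence $B=A$.

Let $v$ be the first vertex of $W$ that lies in $A\triangle B$. In $G'$, the set $\delta'(A\triangle B)$ separates $v$ from infinity, so it contains a minimal cutset that does. Write this cutset as $\delta'C_{j+1}$, with $C_{j+1}$ finite.

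By (1), replacing $B$ with $B\triangle C_{j+1}$ just deletes the edges of $\delta'C_{j+1}$ from $\delta'(A\triangle B)$. The procedure therefore stops after some number $r$ of steps, and the positive integers $k_i=|\delta'C_i|$ satisfy
$$k_1+\dots+k_r=|\delta'A|\le Ln.$$

The list of pairs $(C_i,\,A\cap W_i)$, $1\le i\le r$, determines $A$, so it suffices to count these lists. The sequence $(k_i)$ can be chosen in at most $2^{Ln}$ ways, since its partial sums form a subset of $\{1,\dots,Ln\}$. Fix this sequence.

The first $j$ pairs determine $B$, $W$ and $A\cap W$, and hence the vertex $v$. With $k=k_{j+1}$, this leaves at most $\kappa(G')^k$ choices for $C_{j+1}$. Since $|W_{j+1}|\le2|\delta C_{j+1}|\le2Lk$, there are then at most $4^{Lk}$ choices for $A\cap W_{j+1}$. Multiplying over the steps gives
$$q_n(G,o)\le 2^{Ln}\big(4^L\kappa(G')\big)^{Ln}.\qquad∎$$

## 3. Transferring the bound on $C_G$

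A *cut* is a set of the form $\delta X$, where $X$ may now be infinite. A *bond* is a minimal nonempty cut, or equivalently a nonempty cut whose two sides are connected. Bonds are the same as minimal cutsets between points of $G_+$ (see Remark 3.2). We use two standard facts.

(a) *Every cut $\delta X$ is a disjoint union of bonds.* Take the sets $\delta H$, where $K$ runs over the components of $X$, and $H$ over the components of $G-K$.

(b) *A disjoint union of cuts is a cut.* This holds because the cuts are exactly the edge sets that meet every cycle in an even number of edges.

**Theorem 3.1.** *If $G$ and $G'$ are $m$-equivalent, then $C_G\le m\,C_{G'}+2m^2$.*

*Proof.* Assume that $t=C_{G'}$ is finite. Suppose that a bond $\delta A$ of $G$ splits into nonempty parts $\Pi_1,\Pi_2$ at $G$-distance greater than $mt+2m^2$. We show that $\Pi_1$ is a cut, contradicting the minimality of $\delta A$.

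The endpoints of an edge of $\delta'A$ are joined by a $G$-path of length at most $m$, which contains an edge of $\delta A$. Hence $\delta'A=F_1\cup F_2$, where $F_i$ consists of those edges whose endpoints are both within $G$-distance $m$ of $\Pi_i$. The $G$-distance between $F_1$ and $F_2$ exceeds $mt$, so they are disjoint and their $G'$-distance exceeds $t$. Every bond of $G'$ inside $\delta'A$ thus lies in $F_1$ or in $F_2$. By (a) and (b), $F_1=\delta'B_1$ for some set $B_1$. By (1), $F_2=\delta'B_2$ for $B_2=A\triangle B_1$.

Now return to $G$. The endpoints of an edge of $\delta B_i$ are joined by a $G'$-path of length at most $m$, which contains an edge of $F_i$. So they are within $G$-distance $m(m-1)+m=m^2$ of $\Pi_i$. The $m^2$-neighborhoods of $\Pi_1$ and $\Pi_2$ are disjoint, and $\delta B_1\triangle\delta B_2=\Pi_1\cup\Pi_2$ by (1). Therefore $\delta B_1=\Pi_1$. ∎

If $\delta A$ is finite, then so is $\delta'A$. The theorem therefore also holds when only finite cutsets are admitted in the definition of $C_G$.

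**Remark 3.2.** Here is why minimal cutsets between points of $G_+$ are the same as bonds. A bond is a minimal cutset between any two vertices on opposite sides of it. Conversely, let $\Pi$ be a minimal cutset between $x,y\in G_+$. Call a component of $G-\Pi$ an *$x$-component* if it contains the vertex $x$, or a ray of the end $x$, and define $y$-components likewise. No component is of both kinds, and by minimality every edge of $\Pi$ joins components of different kinds. So $\Pi$ is a bond if there is just one component of each kind. This is clear unless $\Pi$ is infinite and one of the points, say $x$, is an end.

In that case, suppose that two rays of $x$ lie in different components. They are joined by infinitely many disjoint paths, each of which meets a $y$-component. Take a finite vertex set $S$ separating $x$ from $y$, with $S=\{y\}$ if $y$ is a vertex. All but finitely many of the paths lie in the component of $G-S$ that contains the tails of the two rays. A $y$-component that meets such a path also meets $S$, so a single $y$-component meets infinitely many of the paths. In a connected locally finite graph, every infinite vertex set is joined to some ray by infinitely many disjoint paths [Di, Lemma 8.2.2]. Hence this $y$-component contains a ray of $x$, a contradiction.

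## 4. Quasi-isometries that are not bijections

Timár remarks that longer arguments would handle general quasi-isometries. It is enough to attach some leaves.

**Corollary 4.1.** *Let $G$ and $G'$ be quasi-isometric. Then $C_G$ is finite if and only if $C_{G'}$ is. If both graphs have bounded degrees, then $\kappa(G)$ is finite if and only if $\kappa(G')$ is.*

*Proof.* Let the vertex sets be $V$ and $V'$. There are maps $f:V\to V'$ and $g:V'\to V$ and an integer $m$ such that both maps send neighbors to vertices at distance at most $m$, and both $fg$ and $gf$ move each vertex by at most $m$.

Form $H$ from $G$ by attaching each $y\in V'$ as a leaf at $g(y)$. Form $H'$ from $G'$ by attaching each $x\in V$ as a leaf at $f(x)$. Both graphs have vertex set $V\sqcup V'$, and they are $(m+2)$-equivalent. Each fiber of $f$ or $g$ lies in a ball of radius $m$. So $H$ and $H'$ are locally finite, and they have bounded degrees if $G$ and $G'$ do.

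The only new bonds are single pendant edges. The minimal cutsets separating an old vertex from infinity are unchanged, and those for a new leaf are its pendant edge and the ones for its neighbor. Thus attaching the leaves does not affect the finiteness of either parameter. Now apply Theorems 2.2 and 3.1 to $H$ and $H'$. ∎

## 5. The lamplighter group

The following result is Theorem 4.1 of [T1]. We use the same kind of sets, described in the group instead of a Diestel–Leader graph.

**Theorem 5.1.** *Every Cayley graph $G$ of $\mathbb Z_2\wr\mathbb Z$ has one end and satisfies $C_G=\infty$.*

*Proof.* By Theorem 3.1 and the invariance of the number of ends, we may use the standard generators: the lamplighter either takes a step or switches the lamp at his position. Let $A_k$ be the set of states in which he and all lit lamps are in $[-k,k]$. This set is finite and connected.

Its complement is connected too. Starting outside $A_k$, the lamplighter may assume that some lamp outside $[-k,k]$ is lit, since otherwise he can light the one where he stands. Keeping it lit, he walks to $k+1$ and makes sure that the lamp there is lit. He then switches off all other lamps and returns to $k+1$. He never enters $A_k$, and the final state is always the same.

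The sets $A_k$ exhaust $G$, so $G$ has one end. The bond $\delta A_k$ consists of steps from $k$ to $k+1$ and steps from $-k$ to $-k-1$. These two classes are at distance at least $2k$. ∎

## 6. A bound at one vertex does not transfer

We finish by showing that the supremum over vertices in $\kappa$ cannot be dropped. Bassil [Ba] also attaches long detours to a binary tree, to obtain counterexamples about vertex cutsets in graphs of unbounded degree.

**Theorem 6.1.** *There are $2$-equivalent graphs $G,G'$ with degrees at most $5$ and a vertex $o$ such that $q_n(G',o)\le4^n$ and $q_n(G,o)\ge n!$ for all $n\ge3$.*

*Proof.* Let $T$ be the binary tree with root $o$, and let $o=u_0,u_1,\dots$ be a ray in it. For each $k\ge0$, add a path $Q_k$ on $(k+3)!$ new vertices and join its first vertex to $u_k$. Join its last vertex to $u_{k+1}$ in $G$, and to $u_k$ in $G'$. These graphs are $2$-equivalent and have degrees at most $5$.

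In $G'$, no ray from $o$ enters any $Q_k$. The minimal cutsets separating $o$ from infinity are therefore those of $T$. One of size $n$ encloses a subtree with $n-1$ vertices containing $o$. The number of such subtrees is a Catalan number, which is at most $4^n$.

In $G$, let $A$ consist of $u_0,\dots,u_k$, the paths $Q_0,\dots,Q_{k-1}$, and a nonempty initial segment of $Q_k$. Then $A$ is connected and all components of its complement are infinite, so $\delta A$ is a minimal cutset separating $o$ from infinity. It consists of $k+2$ tree edges and one edge of the detour through $Q_k$. The initial segment can be chosen in $(k+3)!$ ways, so $q_{k+3}(G,o)\ge(k+3)!$. ∎

The same graph shows what thickening loses. Let the initial segment end halfway along $Q_k$. The minimal cutset inside $\delta A$ that separates $A$ from the end of the ray $(u_i)$ consists of two distant edges. The $1$-neighborhood of $A$ contains $u_{k+1}$ and so turns the rest of $Q_k$ into a hole. The corresponding cutset for this neighborhood consists of two adjacent edges. Thus Lemma 3.1 of [T1], which says that thickening roughly preserves such distances, also fails as stated. The theorem it was used for is true, by Theorem 3.1 above.

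## References

[Ba] J. Bassil. Counterexamples to the site-percolation analogues of the Easo–Severo–Tassion cutset theorems. arXiv:2608.29940, 2026.

[BB] E. Babson and I. Benjamini. Cut sets and normed cohomology with applications to percolation. *Proc. Amer. Math. Soc.*, 127:589–597, 1999.

[Di] R. Diestel. *Graph Theory*, 5th edition. Springer, 2017.

[EST] P. Easo, F. Severo and V. Tassion. Counting minimal cutsets and $p_c<1$. *Forum Math. Pi*, 13:e23, 2025.

[KW] D. J. Kleitman and K. J. Winston. On the number of graphs without 4-cycles. *Discrete Math.*, 41:167–172, 1982.

[MP] S. Martineau and C. Panagiotis. Percolation on graphs of polynomial growth is local: analyticity, supercritical sharpness, isoperimetry. arXiv:2511.01851, 2025.

[T1] Á. Timár. Cutsets in infinite graphs. *Combin. Probab. Comput.*, 16:159–166, 2007. Statements and numbering are cited from arXiv:0711.1711.

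[T2] Á. Timár. Boundary-connectivity via graph theory. *Proc. Amer. Math. Soc.*, 141:475–480, 2013.
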